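\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\cC}{\mathcal C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Orthogonally invariant priors for minimax prediction\\
in multivariate normal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kullback--Leibler prediction of $p$-variate normal observations
whose covariance matrix is unknown. The standard minimax rule depends on an
ordering of the coordinates. For every $p\ge2$, every sample size $n\ge p$
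and every number of future observations, we construct an orthogonally
invariant prior whose predictive density strictly dominates that rule.
Such a prior was known for $p=2$. When the mean is known, we also obtain an
admissible minimax predictive density in every dimension, and its prior is
proper for $p\ge3$. A further explicit prior, free of both sample sizes, is
minimax once $n$ exceeds a bound depending only on $p$. The domination and
minimaxity results extend to an unknown mean.
\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 62C15, 62C20;
secondary 62F15, 62H12.

\noindent\emph{Keywords.} Admissibility, Bayesian prediction, covariance
matrix, majorization, superharmonic prior, Wishart distribution.

\section{Introduction}

We study the prediction of $m$ future observations from a $p$-variate normal
distribution, given $n$ past observations, when nothing is known about the
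covariance matrix $\Sigma$. The loss is Kullback--Leibler divergence. We ask
for a prior that favors no coordinate system and whose predictive density is
minimax, and, beyond this, for one whose predictive density is both minimax
and admissible. For a known mean we construct both, for all $n\ge p\ge2$ and
$m\ge1$.

The corresponding questions for a normal mean with known covariance are well
understood. Komaki \cite{K01} and George, Liang and Xu \cite{GLX} found
shrinkage priors with minimax predictive densities, and Brown, George and Xu
\cite{BGX} gave conditions for admissibility. Kato \cite{Kato} and Boisbunon
and Maruyama \cite{BM} obtained domination results with one unknown variance.

A full covariance matrix is harder, because the Jeffreys rule is no longer
minimax. As in point estimation \cite{JS}, the minimax value is attained by
the right Haar prior of the triangular group; see \cite{ES,K02,OK} for the
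resulting predictive density. That density changes when the coordinates are
permuted. Averaging it over rotations, as Takemura \cite{Tak} did for
estimators, lowers the risk but does not exhibit a prior. Orthogonally
invariant priors such as those of \cite{YB,BSS} are supported mainly by
numerical risk comparisons.

The closest earlier result is due to Komaki \cite{K09}. For $p=2$ he found an
orthogonally invariant prior whose predictive density dominates the
triangular rule. The general geometric theory \cite{K06} is asymptotic.
We know of no earlier finite-sample result of this kind for any $p\ge3$, and
of no prior shown to give an admissible minimax predictive density for any
$p\ge2$.

Our method comes from the work of Li and Komaki \cite{LK} on Gamma scale
models. They couple the observed and combined sufficient statistics by a
transition that does not involve the parameter. A risk comparison then
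becomes a pointwise inequality for a marginal density, which they verify by
Jensen's inequality and a superharmonic weight, their Markov potential.
Applied to the Cholesky pivots, their theorem improves the triangular rule
for $p\ge3$, but the prior is improper and remains tied to an ordering.
We apply their scheme to the whole matrix. Our superharmonic function is
\begin{equation}\label{eq:M}
 M(A)=\prod_{i<j}\frac{\sqrt{l_il_j}}{l_i+l_j},
\end{equation}
where $l_1\ge\dots\ge l_p$ are the eigenvalues of the positive definite
matrix $A$. The denominator is familiar from the Bures measure \cite{Hall}.

Superharmonicity alone would only give an improvement on the Jeffreys rule.
To reach the minimax value, we compare $M$ under rank-one perturbations with
the triangular weight taken in a random order of the eigenvectors.
Perron's estimator \cite{Per} likewise averages triangular constants with
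eigenvalue-dependent weights. Our comparison rests on the Laplacian spectrum
of threshold graphs \cite{Mer}. A Gaussian integral then shows that $M$ is
the marginal of a prior. Finally, when the eigenvalues are far apart, the
matrix transition reduces to the transition of \cite{LK}. This allows a second
reweighting, by a potential for a half-space, which makes the prior proper.

Section~\ref{sec:model} states the results.
Section~\ref{sec:coupling} derives the coupling and the criterion.
Sections~\ref{sec:invariant}--\ref{sec:fixed} treat the three priors in
turn, and Section~\ref{sec:example} works out a trivariate case. The
appendices contain the estimates for separated eigenvalues and the Bayes
risk bounds.

\section{Model and main result}\label{sec:model}

Fix integers $n\ge p\ge2$ and $m\ge1$, and put $N=n+m$. Let $X_1,\dots,X_N$
be independent $N_p(0,\Sigma)$ vectors, and write $\Omega=\Sigma^{-1}$. We
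observe $X=(X_1,\dots,X_n)$ and predict $Y=(X_{n+1},\dots,X_N)$. Set
\[
 S_r=\sum_{j\le r}X_jX_j\T,\qquad S=S_n,\qquad T=S_N .
\]
A predictive density $q$ has risk
\[
 R(\Sigma,q)=\E_\Sigma\log\frac{p(Y\mid\Sigma)}{q(Y\mid X)}\in[0,\infty].
\]
Minimaxity and admissibility refer to the class of all jointly measurable
predictive densities. We write $|A|$ for a determinant and $\norm{\cdot}$ for
the Euclidean or operator norm.

For a prior measure $\Pi$ and an integer $r\ge p$, define
\begin{equation}\label{eq:F}
 F_r(A)=\gamma_r^{-1}\int|A\Omega|^{r/2}e^{-\tr(A\Omega)/2}\,\Pi(\mathrm d\Sigma),
 \qquad \gamma_r=2^{rp/2}\Gamma_p(r/2).
\end{equation}
This is the marginal density of $S_r$ with respect to
$|A|^{-(p+1)/2}\dd A$. The Jeffreys prior
$\pi_J=|\Sigma|^{-(p+1)/2}\dd\Sigma$ has $F_r\equiv1$. If $F_n$ is finite, the
posterior is proper and the Bayesian predictive density is
\begin{equation}\label{eq:q}
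 q_\Pi=q_J\,\frac{F_N(T)}{F_n(S)},\qquad
 q_J=(2\pi)^{-mp/2}\,\frac{\gamma_N}{\gamma_n}\,\frac{|S|^{n/2}}{|T|^{N/2}} .
\end{equation}

Let $\Delta_k(A)$ be the $k$th leading principal minor, with $\Delta_0=1$, and put
\begin{equation}\label{eq:w0}
 \kappa_i(A)=\log\frac{\Delta_i(A)}{\Delta_{i-1}(A)},\qquad
 w_0(A)=\frac{|A|^{(p-1)/2}}{\prod_{k<p}\Delta_k(A)}
 =\exp\sum_{i=1}^p\frac{2i-p-1}{2}\,\kappa_i(A).
\end{equation}
The right Haar prior of the lower triangular group is $\pi_R=w_0\pi_J$.
Write $a_i=(n+1-i)/2$, $c_i=(N+1-i)/2$ and $\psi=(\log\Gamma)'$. We check in
Section~\ref{sec:coupling} that the predictive density $q_R$ of $\pi_R$ has the
constant risk
\begin{equation}\label{eq:Cstar}
 C_*=\sum_{i=1}^p\Bigl[\log\frac{\Gamma(a_i)}{\Gamma(c_i)}-\frac m2
 +\Bigl(c_i+\frac{p-i}2\Bigr)\psi(c_i)
 -\Bigl(a_i+\frac{p-i}2\Bigr)\psi(a_i)\Bigr].
\end{equation}

We now define three priors. Let $Z$ range over the $p\times(N-p+1)$ matrices
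and $J_1,J_2$ over the antisymmetric $p\times p$ matrices. Let $\nu$ be the
image of Lebesgue measure under
\[
 (Z,J_1,J_2)\longmapsto\Omega=ZZ\T+J_1J_1\T+J_2J_2\T .
\]
The first prior, written in terms of $\Omega$, is
\begin{equation}\label{eq:PiN}
 \Pi_N(\mathrm d\Omega)\propto|\Omega|^{-N/2}\,\nu(\mathrm d\Omega).
\end{equation}

Let $\ell(A)=(\log l_1,\dots,\log l_p)$, a point of the cone
$\cC=\{x\in\R^p:x_1\ge\dots\ge x_p\}$. Put
$K=\diag(K_1,\dots,K_p)$ with $K_i=\psi'(a_i)-\psi'(c_i)>0$. For $L\ge1$ and
$x\in\cC$, set
\[
 g(x)=L+x_1-x_p,\qquad
 \rho(x)^2=\frac{(x_1+L)^2}{K_1}+\sum_{i\ge2}\frac{x_i^2}{K_i},
\]
\begin{equation}\label{eq:W}
 W_L(x)=\frac{g(x)^{5/3}}{\rho(x)^{2p-1}}
 \exp\Bigl\{-\frac1L\sum_{k<p}\frac1{1+x_k-x_{k+1}}\Bigr\}.
\end{equation}
The second prior is $\Pi_{N,L}=W_L(\ell(\Sigma))\,\Pi_N$. The third is
\begin{equation}\label{eq:piplus}
 \pi_+=M\pi_J=\frac{\mathrm d\Sigma}{|\Sigma|\prod_{i<j}(\lambda_i+\lambda_j)},
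\end{equation}
where the $\lambda_i$ are the eigenvalues of $\Sigma$. It is the reference
prior of Yang and Berger \cite{YB} with $\lambda_i+\lambda_j$ in place of
$\lambda_i-\lambda_j$. All three priors are orthogonally invariant, and
$\Pi_N$ and $\pi_+$ are also scale invariant.

\begin{theorem}\label{thm:main}
Let $n\ge p\ge2$ and $m\ge1$.
\begin{enumerate}
\item The posterior under $\Pi_N$ is proper for every positive definite $S$.
As a function of $Y$,
\begin{equation}\label{eq:closed}
 q_{\Pi_N}(Y\mid X)\propto
 |T|^{-(N-p+1)/2}\prod_{i<j}\{l_i(T)+l_j(T)\}^{-1},
\end{equation}
and $R(\Sigma,q_{\Pi_N})<C_*$ for every $\Sigma$.
\item If $p=2$, then $q_{\Pi_N}$ is admissible.
\item If $p\ge3$, there is $L_0=L_0(p,n,m)$ such that, for $L\ge L_0$, the
prior $\Pi_{N,L}$ has finite mass, $q_{\Pi_{N,L}}$ is admissible, and
$R(\Sigma,q_{\Pi_{N,L}})<C_*$ for every $\Sigma$.
\item There is $n_0=n_0(p)$ such that $R(\Sigma,q_{\pi_+})<C_*$ for every
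$n\ge n_0$, every $m\ge1$ and every $\Sigma$.
\end{enumerate}
In each case the predictive density strictly dominates $q_R$ and is minimax.
\end{theorem}

Corollary~\ref{cor:quant} gives an explicit lower bound for the improvement
in part~1.

\subsection{The minimax benchmark}

Minimaxity of $q_R$ is an instance of the Hunt--Stein principle; compare
\cite{LB,K09}. Appendix~\ref{app:bayes} proves it directly, together with the
extension to an unknown mean.

\begin{proposition}\label{prop:minimax}
We have $\inf_q\sup_\Sigma R(\Sigma,q)=C_*$.
\end{proposition}

\begin{corollary}\label{cor:mean}
Suppose that $n+1$ observations from $N_p(\mu,\Sigma)$ are used to predict $m$
more, with $\mu$ and $\Sigma$ both unknown. The minimax value is
$C_*+\frac p2\log\frac{N+1}{n+1}$, which is the constant risk under the prior
$\mathrm d\mu\times\pi_R$. If $\Pi$ is a prior as in part 1, 3 or 4 of
Theorem~\ref{thm:main}, then the risk under $\mathrm d\mu\times\Pi$ is strictly
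below this value at every $(\mu,\Sigma)$.
\end{corollary}

\section{A rank-one coupling and a domination criterion}\label{sec:coupling}

\subsection{Inserting and deleting an observation}

Fix $r\ge p$. Let $z^+\in\R^p$ have density proportional to
$(1+\norm z^2)^{-(r+1)/2}$. Let $z^-$ consist of the first $p$ coordinates of
a uniform point on the unit sphere of $\R^{r+1}$. Define
\[
 P_r^\pm f(GG\T)=\E f\bigl(G(I\pm zz\T)G\T\bigr),\qquad z=z^\pm .
\]
Both vectors are spherically symmetric, so the choice of the square root $G$
is immaterial. Let $D^{(r)}$ have independent coordinates with
$e^{-D_i^{(r)}}\sim\operatorname{Beta}\bigl(\frac{r+1-i}2,\frac12\bigr)$.

\begin{lemma}\label{lem:coupling}
For $r\ge p$ the following hold.
\begin{enumerate}
\item[(i)] $F_r=P_r^+F_{r+1}$ for every prior.
\item[(ii)] $\E_\Sigma\{f(S_r)\mid S_{r+1}\}=P_r^-f(S_{r+1})$ for every $\Sigma$.
\item[(iii)] For $z=z^-$, the vector $\kappa(I-zz\T)$ has the law of
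$-D^{(r)}$. For $z=z^+$, the variable $w_0(I+zz\T)$ has mean one, and under
the law tilted by this variable $\kappa(I+zz\T)$ has the law of $D^{(r)}$.
\item[(iv)] The prior $\pi_R$ has $F_r=w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate $F_{r+1}(A+yy\T)|A+yy\T|^{-(r+1)/2}$ over $y$, using
$\int e^{-y\T\Omega y/2}\dd y=(2\pi)^{p/2}|\Omega|^{-1/2}$. This gives (i) up
to a constant that does not depend on the prior. The Jeffreys prior shows
that the constant is one.

By invariance under right multiplication by orthogonal matrices,
$S_{r+1}^{-1/2}(X_1,\dots,X_{r+1})$ is a uniform orthonormal frame independent
of $S_{r+1}$. Its last column has the law of $z^-$, which proves (ii).

For (iii), put $s_k=z_1^2+\dots+z_k^2$, so that
$\Delta_k(I\pm zz\T)=1\pm s_k$. The statement about $z^-$ is the
stick-breaking property of the Dirichlet distribution. For $z^+$, substitute
$z_i=y_i(1+s_{i-1})^{1/2}$. Then $\kappa_i=\log(1+y_i^2)$, and the Jacobian is
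$\prod_i(1+y_i^2)^{(p-i)/2}$. The unnormalized density and its product with
$w_0$ become
\[
 \prod_i(1+y_i^2)^{-(r+1-p+i)/2}
 \qquad\text{and}\qquad
 \prod_i(1+y_i^2)^{-(r+2-i)/2}.
\]
Reversing the indices shows that the two integrals agree. Under the second
density the variables $(1+y_i^2)^{-1}$ have the required Beta laws.

Finally, a prior $w\pi_J$ has
\begin{equation}\label{eq:smoothing}
 F_r(GG\T)=\E\,w(GV_r^{-1}G\T),\qquad V_r\sim\operatorname{Wishart}_p(r,I).
\end{equation}
For lower triangular $G$ we have
\begin{equation}\label{eq:additive}
 \kappa(GBG\T)=\kappa(GG\T)+\kappa(B).
\end{equation}
By Bartlett's decomposition, the variables $e^{-\kappa_i(V_r^{-1})}$ are
independent $\chi^2_{r-p+i}$. Hence
$\E w_0(V_r^{-1})=\prod_i\Gamma(\frac{r+1-i}2)/\Gamma(\frac{r-p+i}2)=1$, and
(iv) follows.
\end{proof}

Put
\[
 P^+=P_n^+\cdots P_{N-1}^+,\qquad P^-=P_{N-1}^-\cdots P_n^-,\qquad
 D=\sum_{r=n}^{N-1}D^{(r)},
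\]
with independent summands. The coordinates of $D$ are independent, and
$e^{-D_i}\sim\operatorname{Beta}(a_i,m/2)$. Thus $D$ is the increment used in
\cite{LK}, for observed shapes $a_i$ and future shapes $m/2$. Its mean $d$ has
coordinates $\psi(c_i)-\psi(a_i)$, and its covariance is $K$.

\subsection{A sufficient condition for domination}

Define
\[
 h_r=-\E\log w_0(I-zz\T)\quad(z=z^-),\qquad
 h=\sum_{r=n}^{N-1}h_r=\sum_{i=1}^p\frac{2i-p-1}2\,d_i .
\]
The formula
$\E\log|S_r\Omega|=\sum_i\{\psi(\frac{r+1-i}2)+\log2\}$, inserted in
\eqref{eq:q}, gives $R(\Sigma,q_J)=C_*+h$. By Lemma~\ref{lem:coupling} and
\eqref{eq:additive}, $\E\log\{w_0(T)/w_0(S)\}=h$. Therefore
$R(\Sigma,q_R)=C_*$.

\begin{proposition}\label{prop:criterion}
Let $\Pi$ be a prior for which $|\log F_n|$ and $|\log F_N|$ are bounded by a
multiple of $1+\norm{\ell(\cdot)}$. Then
\begin{equation}\label{eq:identity}
 C_*-R(\Sigma,q_\Pi)=\E_\Sigma\Lambda_\Pi(T),\qquad
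 \Lambda_\Pi=\log F_N-P^-\log F_n-h .
\end{equation}
Suppose in addition that, for $n\le r<N$ and some bounded functions $f_r\ge0$,
\begin{equation}\label{eq:conditions}
 P_r^+F_N\le F_N,\qquad P_r^-\log F_N\le\log F_N-h_r-f_r .
\end{equation}
Then $\Lambda_\Pi\ge f_{N-1}$ and
$C_*-R(\Sigma,q_\Pi)\ge\sum_{r=n}^{N-1}\E_\Sigma f_r(S_{r+1})$.
\end{proposition}

\begin{proof}
The logarithms of the eigenvalues of a nonsingular Wishart matrix are
integrable, so all the logarithmic losses are absolutely integrable. By
\eqref{eq:q},
\[
 R(\Sigma,q_J)-R(\Sigma,q_\Pi)=\E\log F_N(T)-\E\log F_n(S).
\]
Lemma~\ref{lem:coupling}(ii) turns this into \eqref{eq:identity}. The first
condition in \eqref{eq:conditions} gives $F_n=P^+F_N\le F_N$. Applying the
second for $r=n,\dots,N-1$ in turn gives
\[
 \Lambda_\Pi\ge\sum_{r=n}^{N-1}P_{N-1}^-\cdots P_{r+1}^-f_r ,
\]
where the last summand is $f_{N-1}$. Both conclusions follow.
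\end{proof}

Identity \eqref{eq:identity} is the matrix form of the risk identity in
\cite{LK}. The function $w_0$ satisfies \eqref{eq:conditions} with equality
and $f_r=0$.

\section{Construction of the invariant prior}\label{sec:invariant}

\subsection{A majorization inequality}

Fix $l_1,\dots,l_p>0$ and $z\in\R^p$, and put $v_i=l_i^{1/2}z_i$. Define a
symmetric matrix $H$ by
\[
 u\T Hu=\sum_{i<j}\frac{(v_iu_j-v_ju_i)^2}{l_i+l_j}.
\]
Since $Hv=0$, its eigenvalues can be written
$\eta_1\ge\dots\ge\eta_{p-1}\ge\eta_p=0$.

Give the indices independent exponential clocks with rates $l_i$, and let
$\sigma(1),\dots,\sigma(p)$ be the order in which they ring. This is the
Plackett--Luce order \cite{Pla}. Index $i$ precedes $j$ with probability
$p_{ij}=l_i/(l_i+l_j)$. Put $z_\sigma=(z_{\sigma(1)},\dots,z_{\sigma(p)})$ and
$\tau_k=z_{\sigma(1)}^2+\dots+z_{\sigma(k)}^2$. The law of $\sigma$ does not
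depend on $z$.

\begin{lemma}\label{lem:major}
For every convex function $f$ on $[0,\norm z^2]$,
\[
 \sum_{k<p}f(\eta_k)\le\E_\sigma\sum_{k<p}f(\tau_k).
\]
\end{lemma}

\begin{proof}
For $s>0$, join distinct $i$ and $j$ when $l_i+l_j<s$, and let $\deg_s(i)$ be
the degree of $i$ in this graph. Let $H_s$ be the matrix of the form
$\sum(v_iu_j-v_ju_i)^2$, summed over the edges. Then
$H=\int_0^\infty H_s\,s^{-2}\dd s$. We claim that the eigenvalues of $H_s$ are
\begin{equation}\label{eq:threshold}
 \sum_iv_i^2\,\mathbf 1\{\deg_s(i)\ge k\},\qquad k=1,\dots,p .
\end{equation}
This is a vertex-weighted form of a theorem of Merris \cite{Mer}.

We use induction on $p$, the case $p=1$ being trivial. By continuity we may
assume that no $v_i$ vanishes. If $\max_il_i+\min_il_i\ge s$, a vertex with
the largest $l_i$ is isolated, and it only adds an eigenvalue zero. Otherwise
a vertex $o$ with the smallest $l_i$ is adjacent to all others. Let $H_s'$ and
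$v'$ be the matrix and vector for the graph without $o$, so that $H_s'v'=0$.
On $\{u:u_o=0,\ u\perp v'\}$ the matrix $H_s$ acts as $H_s'+v_o^2I$. On the
plane spanned by $v'$ and the $o$th coordinate vector, its eigenvalues are
$\norm v^2$ and $0$. This proves \eqref{eq:threshold}.

For $k<p$, let $I_{ik}$ consist of the $k$ indices $j\ne i$ with the smallest
$l_j$. Then
\[
 \min\{k,\deg_s(i)\}=\#\{j\in I_{ik}:l_i+l_j<s\}.
\]
The sum of the $k$ largest eigenvalues is a sublinear function of a symmetric
matrix. Hence
\[
 \eta_1+\dots+\eta_k
 \le\int_0^\infty\sum_iv_i^2\min\{k,\deg_s(i)\}\frac{\mathrm ds}{s^2}
 =\sum_iz_i^2\sum_{j\in I_{ik}}p_{ij}.
\]
Let $N_i$ be the number of indices that follow $i$ in the random order. At
most $\min(k,N_i)$ members of $I_{ik}$ follow $i$. So the right side is at most
\[
 \E_\sigma\sum_iz_i^2\min(k,N_i)=\E_\sigma(\tau_{p-1}+\dots+\tau_{p-k}).
\]
For $k=p-1$ this bound equals $\tr H$. Thus $(\eta_1,\dots,\eta_{p-1})$ is
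majorized by $(\E\tau_{p-1},\dots,\E\tau_1)$. The inequalities of Karamata and
Jensen finish the proof.
\end{proof}

Define the bounded positive function
\begin{equation}\label{eq:Psi}
 \Psi(A)=\sum_{i<j}\frac{l_il_j}{(l_i+l_j)^2}
 +\sum_{i<j<k}\frac{l_il_jl_k}{(l_i+l_j)(l_j+l_k)(l_i+l_k)} .
\end{equation}

\begin{proposition}\label{prop:super}
For every $r\ge p$,
\begin{equation}\label{eq:super}
 P_r^+M\le M,\qquad
 P_r^-\log M\le\log M-h_r-\frac{2\Psi}{(r+1)(r+3)} .
\end{equation}
\end{proposition}

\begin{proof}
By orthogonal invariance it suffices to work at $A=\diag(l_1,\dots,l_p)$.
For an antisymmetric matrix $J$,
\begin{equation}\label{eq:form}
 \tr(AJJ\T)=\sum_{i<j}(l_i+l_j)J_{ij}^2 .
\end{equation}
It follows by rotation that, for any symmetric $A$, this quadratic form has
determinant $\prod_{i<j}(l_i+l_j)$. Replacing $A$ by $A\pm vv\T$ adds
$\pm\norm{J\T v}^2$ to the form. The adjoint of $J\mapsto J\T v$ is
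$u\mapsto(v_iu_j-v_ju_i)_{i<j}$. By Sylvester's identity, the determinant is
therefore multiplied by $|I\pm H|$. Thus
\begin{equation}\label{eq:ratio}
 \frac{M(A\pm vv\T)}{M(A)}
 =\frac{(1\pm\norm z^2)^{(p-1)/2}}{\prod_{k<p}(1\pm\eta_k)},
 \qquad
 w_0(I\pm z_\sigma z_\sigma\T)
 =\frac{(1\pm\norm z^2)^{(p-1)/2}}{\prod_{k<p}(1\pm\tau_k)},
\end{equation}
where $\norm z<1$ for the minus sign.

Lemma~\ref{lem:major} with $f(t)=-\log(1+t)$, followed by Jensen's inequality,
gives
\begin{equation}\label{eq:pointwise}
 M(A+vv\T)\le M(A)\,\E_\sigma w_0(I+z_\sigma z_\sigma\T).
\end{equation}
Take $z=z^+$. Each $z_\sigma$ has the law of $z$, so
Lemma~\ref{lem:coupling}(iii) yields the first inequality in \eqref{eq:super}.

The function $f(t)=-\log(1-t)-t^2/2$ is convex on $[0,1)$. Hence
\begin{equation}\label{eq:down}
 \log\frac{M(A-vv\T)}{M(A)}
 \le\E_\sigma\log w_0(I-z_\sigma z_\sigma\T)
 -\frac12\Bigl(\E_\sigma\sum_{k<p}\tau_k^2-\tr H^2\Bigr).
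\end{equation}
For $z=z^-$ the first term on the right has mean $-h_r$. To evaluate the
second, put $t_i=z_i^2$ and let $b_{ij}$ be the indicator that $i$ precedes $j$.
Then
\[
 \sum_{k<p}\tau_k^2=\sum_j\Bigl(\sum_{i\ne j}b_{ij}t_i\Bigr)^2,\qquad
 \tr H^2=\sum_j\Bigl(\sum_{i\ne j}p_{ij}t_i\Bigr)^2
 +\sum_{i\ne j}p_{ij}p_{ji}t_it_j .
\]
The expression in parentheses in \eqref{eq:down} therefore equals
\[
 \sum_{i<j}p_{ij}p_{ji}(t_i-t_j)^2
 +\sum_{i,j,k\ \text{distinct}}\operatorname{Cov}(b_{ij},b_{kj})\,t_it_k ,
\]
where
\[
 \operatorname{Cov}(b_{ij},b_{kj})=\frac{l_j}{l_i+l_j+l_k}-p_{ji}p_{jk}
 =\frac{l_il_jl_k}{(l_i+l_j+l_k)(l_i+l_j)(l_j+l_k)} .
\]
The six orderings of a triple contribute four times its term in
\eqref{eq:Psi}. For $z=z^-$ and $i\ne k$, we have
$\E t_it_k=\{(r+1)(r+3)\}^{-1}$ and $\E(t_i-t_k)^2=4\E t_it_k$. So the
expression has mean $4\Psi(A)/\{(r+1)(r+3)\}$, as required.
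\end{proof}

\subsection{The prior}

For a positive definite matrix $B$, put $\chi(B)=\max(\norm B,\norm{B^{-1}})$.
Monotonicity of eigenvalues gives
\begin{equation}\label{eq:weyl}
 \norm{\ell(GBG\T)-\ell(GG\T)}_\infty\le\log\chi(B).
\end{equation}
Also, $\log M$ is a Lipschitz function of $\ell$. Consequently, averaging
$M(GBG\T)$ over any fixed law of $B$ gives at least a constant multiple of
$M(GG\T)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
The polynomial $|ZZ\T+J_1J_1\T+J_2J_2\T|$ is not identically zero. Indeed, let
$Z$ have the last coordinate vector as a column, and let $J_1$ have entries
$\pm1$ next to the diagonal and zeros elsewhere. Their columns span $\R^p$.
Thus $\nu$ is carried by the positive definite matrices.

By \eqref{eq:form} and Gaussian integration,
\[
 \int e^{-\tr(A\Omega)/2}\,\nu(\mathrm d\Omega)
 \propto|A|^{-(N-p+1)/2}\prod_{i<j}(l_i+l_j)^{-1}=|A|^{-N/2}M(A).
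\]
We normalize $\Pi_N$ so that $F_N=M$. Then $F_n=P^+M\le M$, so the posterior is
proper and \eqref{eq:q} gives \eqref{eq:closed}. The ratio $F_n/M$ is bounded
below by the remark after \eqref{eq:weyl}. Hence
Proposition~\ref{prop:criterion} applies, with
$f_r=2\Psi/\{(r+1)(r+3)\}>0$.
\end{proof}

In the coordinates $x=\ell(A)$, the measure $|A|^{-(p+1)/2}\dd A$ has density
proportional to $\prod_{i<j}\sinh\frac{x_i-x_j}2$. Under $\Pi_N$ the marginal
measure of $\ell(T)$ is therefore a constant multiple of
\begin{equation}\label{eq:marginal}
 \prod_{i<j}\tanh\frac{x_i-x_j}2\dd x,\qquad x\in\cC .
\end{equation}

\subsection{A quantitative refinement}

The preceding proof gives the following bound.

\begin{corollary}\label{cor:quant}
For every $\Sigma$,
\[
 C_*-R(\Sigma,q_{\Pi_N})\ge\sum_{r=n+1}^N\frac{2\,\E_\Sigma\Psi(S_r)}{r(r+2)} .
\]
\end{corollary}

On matrices with bounded condition number, $\Psi$ is of order $p^3$; for
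example, $\Psi(I)=p(p-1)(p+4)/48$. Suppose that $m=1$, that $n/p$ stays in a
compact subset of $(1,\infty)$, and that $\Sigma$ has bounded condition
number. As $p\to\infty$, the condition number of $T$ is then bounded with
probability tending to one \cite{DS}. The bound is of order $p$, while
$C_*=O(p)$. In this regime the prior removes a fixed fraction of the minimax
risk.

\section{Reweighting by a potential}\label{sec:proper}

In this section and the appendices, $c$, $C$ and $s$ denote positive constants
depending only on $p,n,m$. For $x\in\cC$, let
$\alpha(x)=\min_k(x_k-x_{k+1})$. We regard orthogonally invariant functions of
a matrix as functions on $\cC$. Note that $\Psi\ge e^{-\alpha}/4$.

Call a Markov kernel $x\mapsto x+\theta$ on $\cC$ \emph{regular with
parameters} $(b,V)$ if, for some $s$ and $C$ and all $x$,
\[
 \E e^{s\norm\theta}\le C,\qquad
 \norm{\E\theta-b}+\norm{\operatorname{Cov}(\theta)-V}\le Ce^{-s\alpha(x)} .
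\]
We have $\alpha(x+\theta)\ge\alpha(x)-2\norm\theta$. After decreasing $s$, it
follows that a composition of regular kernels is regular and that the
parameters add.

\begin{lemma}\label{lem:regular}
Under the prior $\Pi_N$, the following kernels are regular:
\begin{enumerate}
\item[(a)] from $\ell(T)$ to $\ell(S)$, with parameters $(-d,K)$;
\item[(b)] from $\ell(S)$ to $\ell(T)$, with parameters $(d,K)$;
\item[(c)] from $\ell(T)$ to $\ell(\Sigma)$, with some parameters $(b_0,V_0)$.
\end{enumerate}
Moreover, $\Lambda_{\Pi_N}\le Ce^{-s\alpha}$.
\end{lemma}

The proof is in Appendix~\ref{app:separated}. Put $\phi=\log W_L$ and
\[
 \mathcal N\phi=\sum_iK_i\Bigl\{\partial_i^2\phi+\frac12(\partial_i\phi)^2\Bigr\}
 =2e^{-\phi/2}\sum_iK_i\,\partial_i^2e^{\phi/2}.
\]
Negativity of $\mathcal N\phi$ means that $W_L^{1/2}$ is superharmonic. This is
the condition used for a normal mean in \cite{FSW,GLX}.

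Errors are measured by
\[
 \varepsilon_k=g^{-k}+L^{-1}(1+\alpha)^{-k-1},\qquad k=1,2,3 .
\]
Since $\rho\ge cg$ and $g\ge L+\alpha$, we have
\begin{equation}\label{eq:eps}
 \norm{\nabla^k\phi}\le C\varepsilon_k,\qquad
 \varepsilon_k\le\frac2L,\qquad
 \varepsilon_j\varepsilon_k\le C\varepsilon_{j+k},\qquad
 \varepsilon_3\le\frac{\varepsilon_2}{1+\alpha}.
\end{equation}
Also, for $x$ and $x+y$ in $\cC$,
\begin{equation}\label{eq:slow}
 \varepsilon_k(x+y)\le C(1+\norm y)^4\varepsilon_k(x),\qquad
 W_L(x+y)\le e^{C\norm y/L}\,W_L(x).
\end{equation}

\begin{lemma}\label{lem:potential}
For all large $L$, $\mathcal N\phi\le-c\,\varepsilon_2$ on $\cC$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_1+\phi_2$, where $e^{\phi_1/2}=g^{5/6}\rho^{-(p-1/2)}$. After
an affine change of coordinates, $\sum_iK_i\partial_i^2$ is the Laplacian,
$\rho$ is the distance from the origin, and $g$ is a linear form with squared
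gradient $K_1+K_p$. Hence
\[
 \frac{\sum_iK_i\partial_i^2(g^a\rho^{-b})}{g^a\rho^{-b}}
 =\frac{a(a-1)(K_1+K_p)}{g^2}+\frac{b(b+2-p-2a)}{\rho^2}.
\]
For $a=5/6$ and $b=p-1/2$ we have $b+2-p-2a=-1/6$. So
$\mathcal N\phi_1\le-cg^{-2}$. Next,
\[
 \sum_iK_i\partial_i^2\phi_2
 =-\frac2L\sum_{k<p}\frac{K_k+K_{k+1}}{(1+x_k-x_{k+1})^3}
 \le-\frac{c}{L(1+\alpha)^3}.
\]
The remaining terms of $\mathcal N\phi$ are
$O(\norm{\nabla\phi_2}\varepsilon_1)$. This is $O(L^{-1/2}\varepsilon_2)$,
because $\norm{\nabla\phi_2}^2\le C\varepsilon_2/L$ and
$\varepsilon_1^2\le C\varepsilon_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Consider a regular kernel with parameters $(b,V)$, and let $L$ be large.
Expand $W_L(x+\theta)$ to second order along the segment from $x$, which lies
in $\cC$. By \eqref{eq:eps}, \eqref{eq:slow} and the exponential moment, the
remainder has mean $O(W_L\varepsilon_3)$. Replacing the first two moments of
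$\theta$ by their limits costs $O(W_Le^{-s\alpha}/L)$, which is also
$O(W_L\varepsilon_3)$. Taking logarithms gives
\begin{equation}\label{eq:expansion}
 \log\E W_L(x+\theta)=\phi+b\T\nabla\phi
 +\tfrac12\tr\{(V+bb\T)\nabla^2\phi\}
 +\tfrac12\nabla\phi\T V\nabla\phi+O(\varepsilon_3).
\end{equation}

Let $u_r$ be the posterior mean of $W_L(\ell(\Sigma))$ given $S_r$ under
$\Pi_N$. The marginals of $\Pi_{N,L}$ are those of $\Pi_N$ multiplied by
$u_r$. By Lemma~\ref{lem:regular}, $\log u_N$ is given by \eqref{eq:expansion}
with parameters $(b_0,V_0)$, and $\log u_n$ with parameters $(b_0+d,V_0+K)$.
In particular, $u_n/W_L$ and $u_N/W_L$ lie in $[1/2,2]$. So
\eqref{eq:identity} applies, with
\[
 \Lambda_{\Pi_{N,L}}=\Lambda_{\Pi_N}+\log u_N-P^-\log u_n .
\]

The operator $P^-$ is kernel (a). Apply it to the expansion of $\log u_n$,
expanding $\phi$ to second order, the term linear in $\nabla\phi$ to first
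order, and the other terms to order zero. By \eqref{eq:eps} and
\eqref{eq:slow}, all errors are again $O(\varepsilon_3)$. The coefficient of
$\nabla\phi$ becomes $b_0$. The matrix paired with $\frac12\nabla^2\phi$ becomes
\[
 K+dd\T-2d(b_0+d)\T+V_0+K+(b_0+d)(b_0+d)\T ,
\]
whose symmetric part is $2K+V_0+b_0b_0\T$. Subtracting from $\log u_N$ leaves
\[
 \log u_N-P^-\log u_n=-\mathcal N\phi+O(\varepsilon_3).
\]
Proposition~\ref{prop:criterion} gives $\Lambda_{\Pi_N}\ge ce^{-\alpha}$.
With Lemma~\ref{lem:potential} and \eqref{eq:eps}, we obtain
\[
 \Lambda_{\Pi_{N,L}}\ge ce^{-\alpha}
 +\Bigl(c-\frac C{1+\alpha}\Bigr)\varepsilon_2 ,
\]
where $c$ and $C$ do not depend on $L$. If $1+\alpha\ge C/c$, the right side is
positive. Otherwise it is at least $ce^{-C/c}-2C/L$, which is positive for
large $L$. Hence the risk is below $C_*$ at every $\Sigma$.

By \eqref{eq:marginal}, the total mass of $\Pi_{N,L}$ is at most
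\[
 C\int_\cC u_N\dd x\le C\int_\cC W_L\dd x
 \le C\int_{\{\rho\ge c\}}\rho^{8/3-2p}\dd x .
\]
This is finite because $p>8/3$. The Bayes risk is finite, and by strict
convexity the Bayes predictive density is unique up to Lebesgue null sets.
It is therefore admissible.
\end{proof}

Part 2 of the theorem is proved in Appendix~\ref{app:bayes}.

\section{A prior free of the sample sizes}\label{sec:fixed}

For $x\in\cC$, write $e^x=\diag(e^{x_1},\dots,e^{x_p})$ and
\[
 x\circ B=e^{x/2}Be^{x/2},\qquad
 \omega_x(B)=\frac{M(x\circ B)}{M(e^x)} .
\]
Constants in this section depend only on $p$.

\begin{lemma}\label{lem:smooth}
We can write $\omega_x=w_0+e^{-\alpha(x)}\xi_x$, where $\xi_x$ and its
derivatives of order at most three are bounded by $C\chi(B)^C$, uniformly in
$x\in\cC$.
\end{lemma}

\begin{proof}
Put $l_i=e^{x_i}$ and $A=e^xB$. The map $J\mapsto AJ+JA\T$ on antisymmetric
matrices has as its eigenvalues the pairwise sums of the eigenvalues of
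$x\circ B$. Divide its $(i,j)$ coordinate by $l_i+l_j$. This shows that
$\omega_x(B)=|B|^{(p-1)/2}/Q_x(B)$, where $Q_x(B)$ is the determinant of
\[
 J\longmapsto\bigl(p_{ij}(BJ)_{ij}+p_{ji}(JB)_{ij}\bigr)_{i<j}.
\]
The coefficients of the polynomial $Q_x$ are polynomials in the $p_{ij}$, and
$p_{ij}=1+O(e^{-\alpha})$ for $i<j$. So they are within $Ce^{-\alpha}$ of the
coefficients of a limiting polynomial. By \eqref{eq:graded}, that polynomial
is $\prod_{k<p}\Delta_k$. Both polynomials are at least
$\chi(B)^{-p(p-1)/2}$, by monotonicity of eigenvalues. The quotient rule now
gives the bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
Let $F_r$ be the marginals of $\pi_+$, given by \eqref{eq:smoothing} with
$w=M$. The operator in \eqref{eq:smoothing} and the operators $P_r^+$ are
convolutions on $GL(p)$ with measures that are orthogonally invariant on both
sides. Such convolutions commute: transposition reverses their order, and by
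the singular value decomposition it fixes each measure. As in \cite{LK},
superharmonicity therefore passes from the prior weight to the marginal, so
\[
 F_r=P_r^+F_{r+1}\le F_{r+1}.
\]
Since $M$ is bounded, continuous and scale invariant, $F_r\to M$ as
$r\to\infty$. Hence $F_r\le M$. Each ratio $F_r/M$ is bounded below, so the
logarithms are integrable. By telescoping, it suffices to show that
\begin{equation}\label{eq:goal}
 \log F_{r+1}-P_r^-\log F_{r+1}-h_r>0\qquad\text{for all }r\ge n_0(p).
\end{equation}

Fix $x\in\cC$ and put $\beta(B)=\log(F_{r+1}/M)(x\circ B)\le0$. Let
$U=(r+1)V_{r+1}^{-1}$. By Lemmas~\ref{lem:coupling}(iv) and \ref{lem:smooth},
\[
 e^{\beta(B)}=1+e^{-\alpha}\,
 \frac{\E\{\xi_x(B^{1/2}UB^{1/2})-\xi_x(B)\}}{\omega_x(B)} .
\]
For large $r$, each fixed moment of $\chi(U)$ is bounded and
$\E\norm{U-I}^2=O(1/r)$. It follows that $\beta$ and its first two derivatives
are bounded by $Ce^{-\alpha}r^{-1/2}$ on $\{\chi(B)\le2\}$. Consequently
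\[
 \beta(I-zz\T)-\beta(I)+\beta'(I)[zz\T]\le Ce^{-\alpha}r^{-1/2}\norm z^4
 \qquad(\norm z<1).
\]
For $\norm z^2\le1/2$ this is Taylor's theorem. For $\norm z^2>1/2$ it follows
from $\beta\le0$.

Take $z=z^-$. The matrix $\E zz\T$ is a multiple of $I$, and $\beta'(I)[I]=0$
by scale invariance. Also $\E\norm z^4=p(p+2)/\{(r+1)(r+3)\}$. Combining these
facts with \eqref{eq:super} and $\Psi\ge e^{-\alpha}/4$, we find that the left
side of \eqref{eq:goal} at $e^x$ is at least
\[
 \frac{e^{-\alpha}}{(r+1)(r+3)}\Bigl(\frac12-Cr^{-1/2}\Bigr).
\]
This is positive for all $x$ once $r$ is large.
\end{proof}

\section{A trivariate example}\label{sec:example}

Take $p=n=3$ and $m=1$. With $\gamma$ denoting Euler's constant,
\[
 C_*=\tfrac12\log\pi+\tfrac12-\tfrac32\gamma+2\log2\approx1.593,\qquad h=1 .
\]
The Jeffreys rule thus exceeds the minimax value by one nat. If $e_1,e_2,e_3$
are the elementary symmetric functions of the eigenvalues of $S+yy\T$, then
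\eqref{eq:closed} reads
\[
 q_{\Pi_4}(y\mid X)\propto\frac1{e_3(e_1e_2-e_3)} .
\]
At $S=I$, radial integration gives $P^+M/M=6\sqrt2-8\approx0.485$. The three
predictive densities are then
\begin{gather*}
 q_J=\frac1{\pi^2(1+\norm y^2)^2},\qquad
 q_R=\frac1{\pi^2(1+y_1^2)(1+y_1^2+y_2^2)(1+\norm y^2)},\\
 q_{\Pi_4}=\frac{4}{(6\sqrt2-8)\,\pi^2(1+\norm y^2)(2+\norm y^2)^2}.
\end{gather*}
The new density is spherical, like $q_J$. It decays as $\norm y^{-6}$, like
$q_R$ in a generic direction.

\section{Discussion}

In the centered normal model, orthogonal invariance, minimaxity and
admissibility are attained together by a Bayesian predictive density for all
$n\ge p\ge2$ and $m\ge1$. The argument uses the coupling of \cite{LK} twice. Its
matrix version reduces minimaxity to the two inequalities
\eqref{eq:super}. Its Gamma version describes the region of separated
eigenvalues, where the improvement given by $\Pi_N$ tends to zero.

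For a normal mean, the known proper priors with minimax predictive densities
require five dimensions \cite{GLX}. Three suffice here because $\Pi_N$ gains a
fixed amount wherever two eigenvalues are close. The square root of the
weight need only be superharmonic inside $\cC$, so it may decay like a
potential for a half-space.

We have not computed $L_0$ or $n_0$. We do not know whether $n_0=p$ is possible
in part~4, or whether a proper prior can give a minimax rule when $p=2$.
For an unknown mean we prove domination and minimaxity, and make no claim of
admissibility.

\appendix

\section{Widely separated eigenvalues}\label{app:separated}

The reduction of separated Wishart eigenvalues to Cholesky pivots appears in
Takemura and Sheena \cite{TS}. We need it with a rate.

\begin{lemma}
For $0<s\le1$, $x\in\cC$ and positive definite $B$,
\begin{equation}\label{eq:graded}
 \norm{\ell(x\circ B)-x-\kappa(B)}+|\log\omega_x(B)-\log w_0(B)|
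 \le C_s\,e^{-s\alpha(x)}\chi(B)^{2ps}.
\end{equation}
\end{lemma}

\begin{proof}
The product of the $k$ largest eigenvalues of $x\circ B$ is at least its
leading $k\times k$ minor, and at most the sum of all its principal
$k\times k$ minors. Each of the other minors is at most
$e^{-\alpha}\chi(B)^{2k}$ times the leading one. Take logarithms and use
$\log(1+t)\le t^s/s$. This bounds the first term. For the second, compare
\eqref{eq:w0} with
\[
 \log M=\sum_i\frac{2i-p-1}2\,\ell_i-\sum_{i<j}\log(1+e^{\ell_j-\ell_i}),
\]
and note that $e^{\ell_j-\ell_i}\le e^{-\alpha}\chi(B)^2$ at both $e^x$ and
$x\circ B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Compose the $m$ rank-one steps using Cholesky factors. This gives
$P^\pm f(GG\T)=\E f(GB^\pm G\T)$ for random matrices $B^-\le I\le B^+$. By
Lemma~\ref{lem:coupling}(iii) and \eqref{eq:additive}, $\kappa(B^-)$ has the law
of $-D$. Under the tilt by $w_0(B^+)$, the vector $\kappa(B^+)$ has the law of
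$D$. Moreover,
\[
 \chi(B^\pm)\le|B^\pm|^{\pm1},\qquad
 \norm{\kappa(B)}_\infty\le\log\chi(B),\qquad
 \E e^{(D_1+\dots+D_p)/4}<\infty,
\]
the last because every $a_i$ is at least $1/2$.

\emph{Kernel (a).} The increment is $\ell(x\circ B^-)-x$. Its regularity
follows from \eqref{eq:weyl} and from \eqref{eq:graded} with small $s$.

\emph{Kernel (b).} The increment is $\theta=\ell(x\circ B^+)-x$, under the law
tilted by $\omega_x(B^+)/\E\omega_x(B^+)$. The denominator is $P^+M/M$, which is
bounded below. Multiply \eqref{eq:pointwise} by $(1+\norm z^2)^{1/4}$ and
average. This gives $P_r^+(M|\cdot|^{1/4})\le CM|\cdot|^{1/4}$. Iterating,
\begin{equation}\label{eq:tilted}
 \E\bigl[\{\omega_x(B^+)+w_0(B^+)\}\chi(B^+)^{1/4}\bigr]\le C ,
\end{equation}
which yields the exponential moment. We also have
\[
 |\omega_x-w_0|\le(\omega_x+w_0)\,|\log\omega_x-\log w_0|.
\]
For any monomial $f$ of degree at most two, \eqref{eq:graded} with
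$2ps<1/4$ and \eqref{eq:tilted} therefore give
\[
 \bigl|\E\,\omega_x(B^+)f(\theta)-\E\,w_0(B^+)f(\kappa(B^+))\bigr|
 \le Ce^{-s\alpha}.
\]
This proves (b). The case $f=1$ shows that $\log(P^+M/M)=O(e^{-s\alpha})$.

\emph{Kernel (c).} Given $T=e^x$, the free entries of $Z,J_1,J_2$ are
independent centered normal variables. Their variances are $1/l_i$ in row $i$
of $Z$, and $1/(l_i+l_j)$ in position $(i,j)$ of $J_1$ and $J_2$. Thus
$\Sigma=x\circ V^{-1}$, where
\[
 V=\tilde Z\tilde Z\T+\tilde J_1\tilde J_1\T+\tilde J_2\tilde J_2\T .
\]
Here $\tilde Z$ is standard normal, and $\tilde J_k$ is a standard antisymmetric
normal matrix with its $(i,j)$ entry multiplied by $p_{ij}^{1/2}$. Define
$V_\infty$ from the same standard normal vector $\zeta$, with $p_{ij}$ replaced
by $\mathbf 1\{i<j\}$. Then
\[
 \norm V+\norm{V_\infty}\le C\norm\zeta^2,\qquad
 \norm{V-V_\infty}\le Ce^{-\alpha/2}\norm\zeta^2 .
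\]
By \eqref{eq:F} and \eqref{eq:super},
\[
 \E|V|^{-1/2}=\frac{\gamma_{N-1}}{\gamma_N}\,\frac{P_{N-1}^+M}{M}\le C .
\]
Fatou's lemma gives the same bound for $V_\infty$. Since
$\norm{V^{-1}}\le\norm V^{p-1}/|V|$, both $\chi(V)$ and $\chi(V_\infty)$ have a
moment of some positive order that is bounded in $x$.

Put $\delta=\norm{V-V_\infty}\max\{\chi(V),\chi(V_\infty)\}$. Then
$(1+\delta)^{-1}V_\infty\le V\le(1+\delta)V_\infty$, so
\[
 \norm{\kappa(V^{-1})-\kappa(V_\infty^{-1})}\le C\log(1+\delta)\le C_s\delta^s .
\]
Together with \eqref{eq:graded} for small $s$, this shows that the increment
is within $Ce^{-s\alpha/2}$ of $\kappa(V_\infty^{-1})$ in $L^2$. The exponential
moment follows from \eqref{eq:weyl}. This proves (c).

Finally,
\[
 \Lambda_{\Pi_N}(e^x)=-\E\{\log\omega_x(B^-)-\log w_0(B^-)\}
 -P^-\log(P^+M/M)(e^x).
\]
Both terms are $O(e^{-s\alpha})$ for small $s$, by \eqref{eq:graded} and the
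results for (a) and (b).
\end{proof}

\section{Bayes risk bounds}\label{app:bayes}

We use Blyth's method \cite{Bly}, in the spirit of \cite{BGX}. Consider any
prior $\Pi$ with proper posteriors, for a parameter $\vartheta$. Let
$\mathbb P$ be the joint $\sigma$-finite measure of $(\vartheta,X,Y)$. Let
$W(\vartheta)$ and $v(X)$ be positive and $\mathbb P$-integrable, and suppose
that $q_\Pi$ has finite integrated risk under $W\Pi$. For any predictive
density $q$, the inequality $\log t\le t-1$ gives
\[
 W\log\frac q{q_\Pi}\le W\log\frac Wv-W+v\,\frac q{q_\Pi}.
\]
Under $\mathbb P$, the conditional density of $Y$ given $X$ is $q_\Pi$. Hence
\begin{equation}\label{eq:blyth}
 \int\{R(\vartheta,q_\Pi)-R(\vartheta,q)\}\,W\dd\Pi
 \le\int\Bigl(W\log\frac Wv-W+v\Bigr)\dd\mathbb P .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $W$ be positive and integrable on $\cC$, with $\log W$ Lipschitz and
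$\norm{\nabla\log W}\le\delta$. Suppose that the function $\delta$ satisfies
$\delta(x+y)\le(1+\norm y)\delta(x)$. If $\sup\delta$ is small enough, then
$W(\ell(\Sigma))\Pi_N$ is finite, and the posterior mean of $W$ given $T=e^x$
lies between $W(x)/2$ and $2W(x)$. Moreover, for every $q$,
\[
 \int\{R(\Sigma,q_{\Pi_N})-R(\Sigma,q)\}\,W\dd\Pi_N
 \le C\int_\cC\delta^2W\dd x .
\]
\end{lemma}

\begin{proof}
Take $v=W(\ell(S))$ and condition on $\ell(T)=x$. The increments in
Lemma~\ref{lem:regular}(a) and (c) have bounded exponential moments. For either
increment $\theta$,
\[
 \Bigl|\log\frac{W(x+\theta)}{W(x)}\Bigr|
 \le\min\bigl\{\norm\theta\sup\delta,\ \delta(x)(1+\norm\theta)^2\bigr\}.
\]
This gives the bounds on the posterior mean. With \eqref{eq:marginal}, it
also gives the integrability of $W$ and $v$. The integrand on the right of
\eqref{eq:blyth} is at most $\max(W,v)\log^2(W/v)$. Its conditional mean is
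therefore at most $C\delta(x)^2W(x)$. Integrate against \eqref{eq:marginal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
The upper bound is attained by $q_R$. For the lower bound, take
$W=e^{-\norm x/k}$ and $\delta=1/k$, with $k$ large. By \eqref{eq:marginal} and
Lemma~\ref{lem:energy}, the mass of $W\Pi_N$ is at least $ck^p$. By
\eqref{eq:identity} and Lemma~\ref{lem:regular},
\[
 \int\{C_*-R(\Sigma,q_{\Pi_N})\}\,W\dd\Pi_N
 \le C\int_\cC e^{-s\alpha}W\dd x\le Ck^{p-1}.
\]
The bound in Lemma~\ref{lem:energy} is $O(k^{p-2})$. Let $\Pi^{(k)}$ be $W\Pi_N$
normalized to a probability measure. Then, for every $q$,
\begin{equation}\label{eq:lower}
 \int R(\Sigma,q)\dd\Pi^{(k)}\ge C_*-C/k .
\end{equation}
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $p=2$. Put $t=1+\norm x$ and $k=\exp(\epsilon^{-2})$, and take
\[
 W=t^{-\epsilon}(1+t/k)^{-3},\qquad \delta=\frac\epsilon t+\frac3{k+t}.
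\]
In polar coordinates, $\int\delta^2W\dd x\le C(\epsilon+k^{-\epsilon})$. As
$\epsilon\downarrow0$ this tends to zero, while $W\to1$ pointwise.

Suppose that $q'$ dominates $q_{\Pi_N}$. The two densities differ on a set of
positive Lebesgue measure. By strict convexity, $q=(q'+q_{\Pi_N})/2$ has
strictly smaller risk than $q_{\Pi_N}$ at every $\Sigma$. Fatou's lemma and
Lemma~\ref{lem:energy} give
\[
 0<\int\{R(\Sigma,q_{\Pi_N})-R(\Sigma,q)\}\dd\Pi_N\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Let $S$ and $T$ now be the centered scatter matrices of the first $n+1$ and of
all $N+1$ observations. They are Wishart with $n$ and $N$ degrees of freedom.
Integrating out $\mu$ shows that the predictive density under
$\mathrm d\mu\times\Pi$ is \eqref{eq:q} multiplied by $\{(n+1)/(N+1)\}^{p/2}$.
Its risk is therefore
\[
 R(\Sigma,q_\Pi)+\frac p2\log\frac{N+1}{n+1}.
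\]
This proves the statements about risks and the minimax upper bound.

For the lower bound, apply \eqref{eq:blyth} to the prior
$\mathrm d\mu\times\Pi^{(k)}$. Let $W(\mu)$ be the probability density
proportional to $(1+\norm\mu/t)^{-p-1}$, and put $v=W(\bar X)$, where $\bar X$
is the observed mean. Both $W$ and $v$ have $\mathbb P$-integral one. The right
side of \eqref{eq:blyth} is thus at most
\[
 (p+1)\,\E\log\bigl(1+\norm{\bar X-\mu}/t\bigr),
\]
where $\Sigma\sim\Pi^{(k)}$. The variable $\norm{\ell(\Sigma)}$ is integrable
under $\Pi^{(k)}$, because $e^{-\norm{\ell(\Sigma)}/(2k)}\Pi_N$ is finite. So
the bound tends to zero as $t\to\infty$, by dominated convergence. Now use
\eqref{eq:lower} and let $k\to\infty$.
\end{proof}

\end{document}
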